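\documentclass[oneside,a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem~\ref{th:crit}}
\newtheorem*{thmB}{Theorem~\ref{th:const}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\conv}[1]{\par\medskip\noindent\hspace*{4mm}\vrule width 1mm
\hspace{4mm}\parbox{0.88\textwidth}{#1}\par\medskip}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathcal{B}}
\newcommand\G{\Gamma}
\newcommand\g{\gamma}
\newcommand\e{\varepsilon}
\newcommand\ext{{\textstyle\bigwedge}}
\newcommand\supp{\operatorname{supp}}
\newcommand\diam{\operatorname{diam}}
\newcommand\End{\operatorname{End}}

\begin{document}

\title[Singular harmonic measures via fractional moments]
{Singular harmonic measures on matrix groups\\ via fractional moments}
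\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Kaimanovich and Le Prince
that every countable Zariski dense subgroup of $SL(d,\R)$ carries a
non-degenerate symmetric random walk with singular harmonic measure, finitely
supported if the group is finitely generated. The proof has two parts: (1) a
singularity criterion, obtained by integrating a fractional power of a
stationary density; (2) a check of this criterion for the uniform distribution
on $16d^2$ conjugates of one matrix of large norm and their inverses. No
entropy, Lyapunov exponents or dimension theory are needed.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A random walk which converges to a boundary determines a probability
distribution on it, the \emph{harmonic measure}. When the boundary is a
manifold, one would like to know whether this measure has a density. Here the
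walk is a product $x_n=h_1h_2\cdots h_n$ of independent matrices with a common
distribution $\mu$ on a countable Zariski dense subgroup $\G$ of $SL(d,\R)$,
$d\ge2$, and the boundary is the space $\B$ of full flags in $\R^d$. One says
that $\mu$ is \emph{singular at infinity} if its harmonic measure is singular
with respect to the smooth measure class on $\B$.

\medskip

Both kinds of behaviour occur. On lattices, Furstenberg \cite{Fur} constructed
infinitely supported walks with absolutely continuous harmonic measure. Finitely
supported examples on suitable subgroups were found by
B\'ar\'any, Pollicott and Simon \cite{BPS}, Bourgain \cite{Bou}, Benoist and
Quint \cite{BQ}, and Lequen \cite{Leq}. For \emph{discrete} groups, on the other
hand, finite support is conjectured to force singularity. For $d=2$ this was
recently proved by B\'enard \cite{Ben} and by Kosenko and Tiozzo \cite{KT},
following work on non-compact lattices which goes back to Guivarc'h and Le Jan
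\cite{GLJ}. See \cite{Bog} for higher-dimensional hyperbolic lattices and
\cite{KZ,LTV} for discrete groups of infinite covolume.

The following theorem of Kaimanovich and Le Prince \cite{KLP} requires no
discreteness. Our purpose is to give it a simpler proof.

\begin{mainthm}
Let $\G$ be a countable Zariski dense subgroup of $SL(d,\R)$, $d\ge2$. There is
a non-degenerate symmetric probability measure $\mu$ on $\G$, with finite first
moment and finite entropy, which is singular at infinity. If $\G$ is finitely
generated, then $\mu$ may be taken finitely supported.
\end{mainthm}

The proof in \cite{KLP} bounds the Hausdorff dimension of the projection of the
harmonic measure to a Grassmannian by the ratio of a differential entropy to a
gap in the Lyapunov spectrum. It then makes a gap large while keeping the
entropy bounded. This uses the Oseledets theorem, entropy theory, a comparison
of several notions of dimension, the minimality of the limit set, and the
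existence of $\R$-regular elements. The dimension bound has since been refined
into exact formulas \cite{Rap,LL}, with more involved proofs. We know of no
other proof covering all the groups in the Main Theorem.

\medskip

We work instead with the single quantity
$$
\Phi_t(\mu)=\sup_{\|v\|=1}\ \sum_{g}\mu(g)^{1-t}\,\|gv\|^{-dt}\;,
\qquad 0<t<1\;.
$$

\begin{thmA}
If $\Phi_t(\mu)<1$ for some $t\in(0,1)$, then every $\mu$-stationary
probability measure on $\B$ is singular.
\end{thmA}

The reason is that convolution with $\mu$ multiplies the integral of the
$(1-t)$-th power of a density on the projective space by at most $\Phi_t(\mu)$.
The Main Theorem follows by combining this criterion with

\begin{thmB}
There are $t\in(0,1/2]$ and a finitely supported symmetric probability measure
$\mu_0$ on $\G$ with $\Phi_t(\mu_0)<1$.
\end{thmB}

Indeed, $\Phi_t$ is subadditive, so that generators of $\G$ can be added to
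$\mu_0$ with small weights. Beyond linear algebra and compactness, the proof
uses only the Lebesgue decomposition of a measure and the inequality
$(a+b)^{1-t}\le a^{1-t}+b^{1-t}$.

\medskip

Let us indicate where the ideas come from.

\medskip

1. The idea of giving fixed weights to very large group elements is taken from
\cite{KLP}, where these are the powers $\g^{\pm k}$ of an $\R$-regular element.
We use conjugates of an arbitrary element of large norm, which makes it
unnecessary to know where the harmonic measure is concentrated.

\medskip

2. Fractional powers of densities are a classical tool for proving singularity;
see Kakutani \cite{Kak}. Our use of subadditivity is that of Kahane and
Peyri\`ere \cite{KP} in their study of degenerate multiplicative cascades. For
finitely supported $\mu$ with entropy $H(\mu)$, the sum defining $\Phi_t(\mu)$
has derivative $H(\mu)-d\sum_g\mu(g)\log\|gv\|$ at $t=0$. Thus
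Theorem~\ref{th:crit} is a version of the familiar principle that contraction
in excess of entropy implies singularity, cf.\ \cite{NSB}. The advantage of
taking $t>0$ is that $f^{1-t}$, unlike $f\log f$, is integrable for every
density $f$.

\medskip

3. Putting a matrix in general position by means of a fixed finite subset of
$\G$ is an idea of Abels, Margulis and Soifer \cite{AMS}. We need only an
elementary form of it, Claim~\ref{cl:gen}, which resembles the Schottky sets
used in hyperbolic spaces \cite{Gou}.

\medskip

The paper is organized as follows. Section~\ref{sec:harm} fixes the
terminology. The criterion is proved in Section~\ref{sec:crit}, and the
construction in Section~\ref{sec:const} completes the proof of the Main Theorem.
The argument of \cite{KLP} also shows that the projection of the harmonic
measure to some Grassmannian can have arbitrarily small dimension. In the
supplementary Section~\ref{sec:dim} we recover this by the same method, on the
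whole flag space.

\section{Harmonic measure}\label{sec:harm}

We use the Euclidean norm on $\R^d$ and the operator norm on the space $M_d$ of
real $d\times d$ matrices. Every $g\in G=SL(d,\R)$ has $\|g\|\ge1$, and we put
$\kappa(g)=\|g\|\,\|g^{-1}\|$.

\conv{Throughout the paper $d\ge2$, and $\G$ is a countable \emph{Zariski
dense} subgroup of $G$: a polynomial on $M_d$ which vanishes on $\G$ vanishes
on $G$.}

A probability measure $\mu$ on $\G$ is \emph{non-degenerate} if its support
generates $\G$, and \emph{symmetric} if $\mu(g)=\mu(g^{-1})$ for all $g$. It has
\emph{finite first moment} if $\sum\mu(g)\log\|g\|<\infty$. A measure $\nu$ on a
$\G$-space is \emph{$\mu$-stationary} if
$$
\nu=\sum_g\mu(g)\,g\nu\;.
$$

If $\mu$ has the three properties above, then almost every sample path of the
random walk has a limit flag in $\B$. The distribution of this flag is the
\emph{harmonic measure}, and it is the unique $\mu$-stationary probability
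measure on $\B$ \cite{GR,GM}. These facts serve only to define the object of
the Main Theorem. We shall prove that every stationary probability measure is
singular, using nothing but its stationarity.

\section{A criterion for singularity}\label{sec:crit}

Let $m$ be the rotation invariant probability measure on the projective space
$P=P\R^d$. For $g\in G$ and a point $x\in P$ represented by a vector $v$, put
$\sigma(g,x)=\|gv\|/\|v\|$. We recall the formula for the Jacobian of a
projective map.

\begin{lem}\label{lem:jac}
For any $g\in G$ and any Borel function $\varphi\ge0$ on $P$,
$$
\int\varphi\,dm=\int\varphi(gx)\,\sigma(g,x)^{-d}\,dm(x)\;.
$$
\end{lem}

\begin{proof}
In polar coordinates, the volume of the set
$\{v\ne0:\|v\|^d<\varphi(\R v)\}$ is $\int\varphi\,dm$ times the volume of the
unit ball. Its preimage under $g$ is the set associated in the same way with the
function $\varphi(gx)\sigma(g,x)^{-d}$. The two sets have equal volumes because
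$\det g=1$.
\end{proof}

For $0<t<1$ and any non-negative measure $\mu$ on $\G$ put
$$
\Phi_t(\mu)=\sup_{x\in P}\ \sum_g\mu(g)^{1-t}\sigma(g,x)^{-dt}\in[0,\infty]\;.
$$
For finitely or countably many numbers $u_n\ge0$ one has
\begin{equation}\label{eq:sub}
\Big(\sum u_n\Big)^{1-t}\le\sum u_n^{1-t}\;.
\end{equation}
Consequently, for any measures $\mu_n$ and coefficients $u_n>0$,
\begin{equation}\label{eq:Phi}
\Phi_t\Big(\sum u_n\mu_n\Big)\le\sum u_n^{1-t}\,\Phi_t(\mu_n)\;.
\end{equation}

\begin{thm}\label{th:crit}
Let $\mu$ be a probability measure on $\G$ with $\Phi_t(\mu)<1$ for some
$t\in(0,1)$. Then every $\mu$-stationary probability measure on $\B$ is
singular.
\end{thm}

\begin{proof}
The map $\B\to P$ which sends a flag to its line is equivariant, and preimages
of $m$-null sets are null for the smooth measure class. So it suffices to show
that every stationary probability measure $\nu$ on $P$ is singular.

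Let $fm$ be the absolutely continuous part of $\nu$. Elements of $\G$ preserve
both absolute continuity and singularity. By the uniqueness of the Lebesgue
decomposition, $fm$ is therefore stationary. In other words,
$f=\sum_g\mu(g)f_g$ almost everywhere, where $f_g$ is the density of $g(fm)$.
By Lemma~\ref{lem:jac} we have $f_g(gx)=f(x)\sigma(g,x)^d$, and by the same
lemma
$$
\int f_g^{1-t}\,dm=\int f(x)^{1-t}\sigma(g,x)^{-dt}\,dm(x)\;.
$$
Now \eqref{eq:sub} gives
$$
\int f^{1-t}\,dm\le\sum_g\mu(g)^{1-t}\int f_g^{1-t}\,dm
\le\Phi_t(\mu)\int f^{1-t}\,dm\;.
$$
The integral on the left is finite, since $f^{1-t}\le1+f$. As $\Phi_t(\mu)<1$,
it is zero, and $f=0$ almost everywhere.
\end{proof}

\section{The construction}\label{sec:const}

\begin{thm}\label{th:const}
There are $t\in(0,1/2]$ and a finitely supported symmetric probability measure
$\mu_0$ on $\G$ with $\Phi_t(\mu_0)<1$.
\end{thm}

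Zariski density enters the proof through two claims.

\begin{claim}\label{cl:unb}
The group $\G$ is unbounded.
\end{claim}

\begin{proof}
Otherwise its closure is a compact group, and so preserves an inner product.
This is a polynomial condition, so the unbounded group $G$ would preserve the
same inner product, which is impossible.
\end{proof}

\begin{claim}\label{cl:gen}
For every $N\ge d^2$ there are $a_1,\dots,a_N\in\G$ and $c>0$ with the following
property. For any $X\in M_d$ and any unit vector $v$, the inequality
$$
\|a_j^{-1}Xa_jv\|\ge c\,\|X\|
$$
fails for fewer than $d^2$ indices $j$.
\end{claim}

\begin{proof}
A homogeneous polynomial which vanishes on $\G$ vanishes on $G$, hence on the
open cone $\{\det>0\}$, hence identically. Applied to products of linear forms,
this shows that $\G$ is not covered by finitely many proper linear subspaces of
$M_d$. We can therefore choose each $a_j\in\G$ outside all the subspaces spanned
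by fewer than $d^2$ of its predecessors. Then any $d^2$ of the matrices $a_j$
form a basis of $M_d$.

Let $J$ be a set of $d^2$ indices. For $v\ne0$ the vectors $a_jv$, $j\in J$,
span $\R^d$, so no non-zero matrix annihilates them all. Hence the continuous
function $\max_{j\in J}\|a_j^{-1}Xa_jv\|$ has a positive minimum on the compact
set $\{\|X\|=\|v\|=1\}$. Let $c$ be the least of these minima over all $J$. Then
every set of $d^2$ indices contains one for which the inequality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:const}]
Fix $a_j$ and $c$ as in Claim~\ref{cl:gen} with $N=16d^2$. Decreasing $c$, we may
assume that $\kappa(a_j)\le1/c$ for all $j$. By Claim~\ref{cl:unb} there are
elements $\g\in\G$ with arbitrarily large norm $R=\|\g\|>2$. Passing to the
inverse if necessary, we may assume that $\|\g^{-1}\|\le R$. Define $t$ by
$R^{dt}=2$, and put
$$
b_j=a_j^{-1}\g a_j\;,\qquad
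\mu_0=\frac1{2N}\sum_{j=1}^N\Big(\delta_{b_j}+\delta_{b_j^{-1}}\Big)\;.
$$

Let $v$ be a unit vector. Since $\|b_j^{\pm1}\|\le R/c$, we have
$\|b_j^{\pm1}v\|\ge c/R$ for every $j$. By Claim~\ref{cl:gen} with
$X=\g^{\pm1}$, each of the better bounds
$$
\|b_jv\|\ge cR\;,\qquad \|b_j^{-1}v\|\ge c\,\|\g^{-1}\|\ge c
$$
holds with fewer than $d^2$ exceptions. As $R^{dt}=2$, it follows that
$$
\sum_j\|b_jv\|^{-dt}\le c^{-dt}\Big(\frac N2+2d^2\Big)\;,\qquad
\sum_j\|b_j^{-1}v\|^{-dt}\le c^{-dt}\big(N+2d^2\big)\;.
$$
The right-hand sides add up to $\frac74Nc^{-dt}$. Using \eqref{eq:sub} in case
some of the elements $b_j^{\pm1}$ coincide, we obtain
$$
\Phi_t(\mu_0)\le(2N)^{t-1}\cdot\frac74Nc^{-dt}
=\frac78\,\big(2Nc^{-d}\big)^t\;.
$$
The numbers $N$ and $c$ do not depend on $\g$, and $t\to0$ as $R\to\infty$.
Thus $t\le1/2$ and $\Phi_t(\mu_0)<1$ when $R$ is large enough.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
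Take $t$ and $\mu_0$ from Theorem~\ref{th:const}. Let $s_1,s_2,\dots$ be a list
of generators of $\G$, finite if $\G$ is finitely generated, and put
$$
\eta=\sum_n w_n\big(\delta_{s_n}+\delta_{s_n^{-1}}\big)\;,\qquad
w_n=2^{-n}\kappa(s_n)^{-d}\;.
$$
Since $\sigma(s_n^{\pm1},x)\ge1/\kappa(s_n)$ and $t\le1/2$, inequality
\eqref{eq:Phi} gives
\begin{equation}\label{eq:eta}
\Phi_t(\eta)\le2\sum_n w_n^{1-t}\kappa(s_n)^{dt}\le2\sum_n2^{-n/2}<5\;.
\end{equation}
For $\e>0$ the probability measure
\begin{equation}\label{eq:mu}
\mu=\frac{\mu_0+\e\eta}{1+\e\,\eta(\G)}
\end{equation}
is symmetric and non-degenerate, and it is finitely supported if $\G$ is
finitely generated. Its first moment is finite because
$w_n\log\kappa(s_n)\le2^{-n}$, and its entropy is finite because
$\sum\sqrt{w_n}<\infty$. By \eqref{eq:Phi},
$$
\Phi_t(\mu)\le\Phi_t(\mu_0)+5\,\e^{1-t}\;.
$$
For small $\e$ this is less than $1$, and then $\mu$ is singular at infinity by
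Theorem~\ref{th:crit}.
\end{proof}

\section{Dimension of the harmonic measure}\label{sec:dim}

This section is not needed for the Main Theorem. It shows that replacing the
Jacobian with a contraction coefficient gives a bound on the dimension.

\begin{thm}\label{th:dim}
For any $\alpha\in(0,1/2]$, the measure $\mu$ in the Main Theorem can be chosen
so that every $\mu$-stationary probability measure on $\B$ is carried by a set
of Hausdorff dimension at most $\alpha$.
\end{thm}

The corresponding statement for the projection to one Grassmannian is proved in
\cite{KLP}; in \cite{Leq} that result is quoted for the full flag space. Here we
do use a theorem of Benoist and Labourie \cite{BL}: \emph{a Zariski dense
subgroup of $SL(d,\R)$ contains an element whose eigenvalues have pairwise
distinct absolute values.}

\subsection{Covering estimate}

For $1\le i\le d-1$ let $V_i=\ext^i\R^d$ and $g_i=\ext^ig$. For a flag $\xi$, let
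$\xi_i\in V_i$ be a unit vector representing its $i$-dimensional subspace. The
metric
$$
\rho(\xi,\zeta)=\max_i\|\xi_i\wedge\zeta_i\|\le1\;,
$$
where the product is taken in $\ext^2V_i$, is Lipschitz equivalent to a
Riemannian metric on $\B$. Put
$$
L(g,\xi)=\max_i\frac{\|\ext^2g_i\|}{\|g_i\xi_i\|^2}\;,\qquad
\Psi_t(\mu)=\sup_{\xi\in\B}\ \sum_g\mu(g)^{1-t}L(g,\xi)^{\alpha t}\;.
$$
Directly from the definitions (cf.\ \cite{BLa}) one has
$L(g,\xi)\le\kappa(g)^{2d}$ and
\begin{equation}\label{eq:L}
L(gh,\xi)\le L(g,h\xi)L(h,\xi)\;,\qquad
\rho(g\xi,g\zeta)^2\le L(g,\xi)L(g,\zeta)\;.
\end{equation}

\begin{lem}\label{lem:cover}
Let $\mu$ be a probability measure on $\G$ which is not a point mass, and
suppose that $\theta=\Psi_t(\mu)<1$ for some $t\in(0,1)$. Then every
$\mu$-stationary probability measure $\nu$ on $\B$ is carried by a set of
Hausdorff dimension at most $\alpha$.
\end{lem}

\begin{proof}
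For a word $u=(h_1,\dots,h_n)$ in the alphabet $\supp\mu$, put
$g_u=h_1\cdots h_n$ and $p_u=\mu(h_1)\cdots\mu(h_n)$. Define
$$
E_u=\{\xi:L(g_u,\xi)^\alpha\le p_u\}\;,\qquad A_n=\bigcup_{|u|=n}g_uE_u\;.
$$
By stationarity, Markov's inequality and the first part of \eqref{eq:L},
$$
\nu(\B\setminus A_n)\le\sum_{|u|=n}p_u\,\nu(\B\setminus E_u)
\le\int\sum_{|u|=n}p_u^{1-t}L(g_u,\xi)^{\alpha t}\,d\nu(\xi)\le\theta^n\;.
$$
Hence the set $\bigcup_k\bigcap_{n\ge k}A_n$ has full measure. By the second
part of \eqref{eq:L}, $(\diam g_uE_u)^\alpha\le p_u$. For $|u|=n$ the numbers
$p_u$ add up to $1$, and their maximum tends to $0$ as $n\to\infty$. So each set
$\bigcap_{n\ge k}A_n$ has $\alpha$-dimensional Hausdorff measure at most $1$.
\end{proof}

\subsection{Choice of the measure}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
Fix $\g\in\G$ whose eigenvalues have absolute values $r_1>\dots>r_d$, and let
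$q=\max_ir_{i+1}/r_i<1$. Define $T>0$ by $q^{\alpha T}=1/2$, put
$K=\kappa(\g)^{2d\alpha T}$ and $D=4^d$, and fix an integer $N\ge4dDK$.

We first extend Claim~\ref{cl:gen} to the spaces $V_i$. Let
$W_i\subset\End V_i$ be the span of $\{g_i:g\in G\}$, so that $\dim W_i\le D$. A
linear form which is non-zero on $W_i$, evaluated at $g_i$, is a non-zero
homogeneous polynomial in $g$. No finite product of such polynomials vanishes on
$\G$. As in Claim~\ref{cl:gen}, we can thus choose $a_1,\dots,a_N\in\G$ so that,
for every $i$, any $\dim W_i$ of the operators $(a_j)_i$ form a basis of $W_i$.
The representation $V_i$ is irreducible, so $W_iv=V_i$ for $v\ne0$. The same
compactness argument now gives $c>0$ such that, for any $i$, any
$X\in\End V_i$ and any unit vector $v\in V_i$, the inequality
\begin{equation}\label{eq:gen}
\|(a_j)_i^{-1}X(a_j)_iv\|\ge c\,\|X\|
\end{equation}
fails for fewer than $D$ indices $j$.

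For an integer $k\ge 2T$ put $t=T/k$ and $b_j=a_j^{-1}\g^ka_j$, and let
$\mu_0=\frac1{2N}\sum_j(\delta_{b_j}+\delta_{b_j^{-1}})$. Below, $C$ denotes
constants independent of $k$ and $\xi$. Each operator $\g_i^{\pm1}$ is
diagonalizable, and the absolute value of its second eigenvalue is at most $q$
times that of the first. Therefore
$$
\|\ext^2(b_j^{\pm1})_i\|\le C\,q^k\,\|\g_i^{\pm k}\|^2\;.
$$
Given a flag $\xi$, apply \eqref{eq:gen} with $X=\g_i^{\pm k}$ and $v=\xi_i$ for
all $i$. It shows that $L(b,\xi)\le Cq^k$ for all but at most $2dD$ of the $2N$
elements $b=b_j^{\pm1}$. For all of them, $L(b,\xi)\le C\kappa(\g)^{2dk}$. Hence
$$
\Psi_t(\mu_0)\le(2N)^{t-1}C^{\alpha t}\big(N+2dDK\big)
\le\frac34\,\big(2NC^\alpha\big)^t\;,
$$
which is less than $1$ for large $k$. Fix such a $k$.

Finally, $\Psi_t$ also satisfies \eqref{eq:Phi}. Since
$L(g,\xi)^\alpha\le\kappa(g)^d$, the computation \eqref{eq:eta} gives
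$\Psi_t(\eta)<5$. For small $\e$ the measure \eqref{eq:mu} built from this
$\mu_0$ therefore has $\Psi_t(\mu)<1$, and Lemma~\ref{lem:cover} applies. This
measure is singular at infinity because $\alpha<1$, and its other properties
are checked as before.
\end{proof}

\begin{rem}
The projections of $\B$ to the Grassmannians are Lipschitz. So the images of the
harmonic measure on all the Grassmannians have dimension at most $\alpha$ as
well.
\end{rem}

\end{document}
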